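# Near-Optimal Program Execution on Distributed Quantum Systems via Frontier Addressing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A distributed quantum computer must keep many nodes busy through a narrow instruction interface. Recent compiler/hardware co-designs trade the number of nodes that an instruction can address against the time needed to send it. This paper shows that a decoder with one timer per node, and no per-node instruction buffers, avoids this trade-off. Instructions are addressed relative to the nodes that have just become free, so that locating an instruction costs at most two bits, plus a link index for two-node operations.

A long program with $G$ instructions and critical path $C$ then runs over $L$ wires in at most $C+(1+o(1))GR/L$ cycles, where $R$ depends only on the instruction set and the network degree $\Delta$. The rate $R$ is within 2 bits of the information-theoretic minimum on every network, and within $O(\Delta^{-2/3})$ bits on regular networks. On $N$ nodes, every stateless address encoding, including all two-level ID/bitmap schemes, can be $\Omega(\log N)$ times slower under any schedule. With $S$ bits of decoder state, the optimal worst-case slowdown is $\Theta(\log(N/S))$. Under published diamond-center timings, we also prove a speedup above 115x for a 420-qubit Ising circuit. All results are analytical.

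## I. Introduction

Classical processors feed many execution units from one instruction stream, and the width of that stream limits their performance. SIMD machines stretch the stream by applying one instruction to many operands. Dataflow machines let the completion of one operation trigger the next. Distributed quantum computers face the same limit: a central controller drives many nodes through a few wires, and every instruction must say where it is to be executed.

De Ronde, Knapen, Wong and Feld [1] studied this problem for networks of diamond nitrogen-vacancy centers. They identified a trade-off between the number $\rho$ of nodes that one address can select and the extra cycles $\delta$ needed to send it. Their two-level ID/bitmap addresses and rescheduling compiler reach a speedup of up to 56.2x over serial execution, and 16.5x on average. The best addressing mode depends on the program, however, and a poor choice is slower than the baseline. They name better encodings and timing-aware compilation as future work.

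Other architectures store target masks in registers [2], or combine masks with immediate addresses and offsets [3], [4]. Distributed controllers can run their own instruction streams [5], which must first be delivered to them. Raising the abstraction level of the instruction set reduces the number of instructions [6], [7] and is complementary to addressing. A fault-tolerant processor can even be driven by a constant number of wires, one logical gate at a time [8]. To our knowledge, none of these designs is proven to come close to both the critical path and the minimum possible stream length.

This paper gives a design that does. In an as-soon-as-possible schedule, every instruction starts on a node that has just become free. A decoder that knows the execution times can track these nodes by itself, so the stream need not name them.

Our contributions are:

1. **Hardware Design:** *frontier addressing*, whose cost per instruction does not depend on the size of a bounded-degree network.
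2. **Quantum Compiler:** a timing-aware compiler with a run time guarantee for every program (Theorem 1).
3. **Optimality:** a lower bound for all receivers that nearly matches our rate (Theorem 2), a logarithmic separation from stateless encodings and mask registers (Theorem 3), and a tight trade-off between decoder state and run time (Theorem 4).

Several ingredients are classical. For equal execution times, our rounds are the Cartier–Foata normal form [9]. The two-bit accounting resembles level-order tree codes [10] and witness-tree counting [11]. Interleaved entropy coders also omit stream identifiers by simulating the decoder [12], and Lemma 2 is in the style of Graham's scheduling bound [13]. Compression of words up to reordering was studied in [14], [15]. What we add is a code that nearly attains the optimal rate while issuing instructions in critical-path order, for arbitrary execution times and with little state, together with the bounds showing that this state is needed.

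Section II defines the model. Sections III and IV describe the hardware and the compiler. Section V proves the run time bounds, Section VI applies them, and Section VII concludes.

## II. Concepts and Terminology

All logarithms are to base 2.

### A. System Layout

As in [1], a central controller sends instructions over $L$ wires to a decoder, which selects among $N$ node controllers. A node controller holds only the instruction it is executing. We let the interface deliver one bit every $1/L$ cycle, and account for whole cycles in Lemma 2.

Pairs of nodes that support a joint operation are *links*. They form a graph $\Gamma$ of maximum degree $\Delta\ge1$. Each node numbers its links, and we call these numbers *ports*.

There are $a\ge1$ types of one-node instructions and $b\ge1$ types of two-node instructions. Parameters and orientation are part of the type, so CX contributes two types. Each type has an integer execution time between $1$ and $\tau_{\max}$.

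### B. Programs and Dependencies

A *program* is a sequence of $G$ physical instructions, obtained after decomposition and placement. Let $G_2$ of them act on two nodes. Programs that differ by swaps of adjacent instructions on disjoint nodes are regarded as the same program. In an *execution*, an instruction starts only after the preceding instruction on each of its nodes has ended. The *run time* $T$ is the time at which the last instruction ends.

Write $\tau(g)$ for the execution time of instruction $g$. Its *ideal start time* is

$$s(g)=\max_{g'}\,\bigl(s(g')+\tau(g')\bigr),\tag{1}$$

where $g'$ ranges over the immediate predecessors of $g$ on its nodes. If there are none, $s(g)=0$. The *critical path* is $C=\max_g(s(g)+\tau(g))$, and every execution has $T\ge C$.

### C. Address Encoding Methods

An *$S$-bit decoder* has at most $2^S$ states and a prefix-free set of codewords in each state. When a codeword is complete, the decoder starts a set of instructions and changes state, both as a function of the codeword and the current state. The instructions in the set may have different types. The controller may pause for free, and pauses do not change the state. Storage used only while reading a single codeword is not counted.

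A decoder is *stateless* if $S=0$. This class contains ID addresses, bitmaps and every addressing mode of [1]. It also contains per-instruction switching between those modes, and every fixed variable-length code for target sets.

A *mask-register decoder*, as in eQASM [2], loads target sets into any number of registers using a fixed prefix-free code. Each operation then acts on the unchanged contents of one register.

## III. Hardware Architecture Design

### A. Frontier Decoder

The decoder marks each node as *live*, *dormant* or *timed*, and a timed node has a countdown timer. Initially all nodes are live. The lowest-numbered live node is the *cursor*. The stream consists of three kinds of symbols:

1. **Skip:** the cursor becomes dormant.
2. **One-node type:** the instruction is started on the cursor.
3. **Two-node type and port:** the instruction is started on the cursor and on its neighbor at that port.

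Every node that receives an instruction becomes timed, with its timer set to the execution time.

A *round* ends when no node is live. All timers then count down, once per cycle, until some reach zero. Those nodes become live and the next round begins. Timers do not run during a round. The *virtual time* of a round is the number of countdown cycles that precede it.

For example, in the ladder CX(1,2), CX(2,3), CX(3,4), …, both nodes of a gate become live together. Each further gate is therefore sent as "skip; CX to the right", however large the network is.

The decoder needs $\lceil\log(\tau_{\max}+2)\rceil$ bits per node, or two bits when all execution times are equal. A priority encoder finds the cursor, and the partner is selected by fixed wiring that follows $\Gamma$.

### B. Symbol Codes

The **flat code** writes a skip as 0. It writes any other symbol as 1 followed by $\lceil\log(a+b\Delta)\rceil$ bits.

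The **block code** is shorter. Define

$$R(d)=2\log\left(\sqrt{bd}+\sqrt{a+bd}\right).\tag{2}$$

Put $\alpha=\sqrt{a+b\Delta}$, $\beta=\sqrt{b\Delta}$, $x=(\alpha+\beta)^{-2}=2^{-R(\Delta)}$ and $q=\beta/(\alpha+\beta)$. Give the skip probability $q$, each one-node symbol probability $x$, and each two-node symbol probability $x/q$. Since $a=\alpha^2-\beta^2$, these sum to

$$q+ax+\frac{b\Delta x}{q}=\frac{\beta+(\alpha-\beta)+\beta}{\alpha+\beta}=1.$$

Group the symbols into blocks of $m$, padding the last block with skips. A block of product probability $p$ receives a codeword of length $\lceil\log(1/p)\rceil$, which is possible by Kraft's inequality. The decoder holds one block at a time, shared by the whole network.

### C. Hardware Design Options

**Group symbols.** Identical instructions can share one symbol. It consists of a type, a port if needed, and a bitmap over the *currently live* nodes. This gives $\rho=N$, while dormant and timed nodes cost nothing.

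**Explicit start.** The stream may begin with a list of $k$ initially live nodes, one for each instruction with $s(g)=0$. This costs $O(k\log N)$ bits and replaces $N$ by $k$ in Lemma 1.

**Compatibility.** If the decoders of [1] are retained, a configuration word can select any of their modes. The compiler can then always match the best of those modes, up to that one word.

## IV. Compiler Design

### A. Scheduling Pass

The compiler evaluates (1) in one pass, storing the latest finishing time on each node. It then sorts the instructions by $s(g)$. Unlike the dependency layers of [1], this order reflects execution times, so a short rotation does not wait for an unrelated entangling operation.

### B. Encoding Pass

The compiler runs a copy of the decoder. In the round with virtual time $t$, it repeats the following steps until no node is live:

1. Let $v$ be the cursor.
2. If an instruction $g$ on $v$ has $s(g)=t$, emit the symbol for $g$. Otherwise emit a skip.
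3. Apply the symbol to the copy of the decoder.

**Lemma 1.** *Each instruction $g$ is emitted exactly once, in the round with virtual time $s(g)$. At most $N+G_2$ skips are emitted.*

*Proof.* We use induction on $t$. Suppose that all instructions with $s(g)<t$ were emitted at their ideal start times. A timer set by $g'$ expires at virtual time $s(g')+\tau(g')$. By (1), it is not overwritten earlier. Hence the nodes that become live at time $t>0$ are exactly those on which an instruction ideally ends at $t$. At $t=0$ all nodes are live.

Let $s(g)=t$. By (1), some node $v$ of $g$ is live at time $t$. No other instruction on $v$ starts at $t$, and step 2 does not skip $v$. So $v$ can leave the live set only through the emission of $g$, as cursor or as partner. Afterwards the nodes of $g$ are timed, so $g$ is not emitted again.

Nodes become live $N+G+G_2$ times in total: once each initially, and once per node of each instruction. Every instruction removes at least one live node, and every skip removes one. This leaves at most $N+G_2$ skips. ∎

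The same count holds if some instructions are sent as group symbols at the start of their round.

## V. Run Time Analysis

### A. Run Time of Frontier Addressing

**Lemma 2.** *Suppose that each instruction $g$ is sent in the round with virtual time $s(g)$, and that the stream has $B$ bits. Then the execution is valid and $T\le C+B/L$. Padding rounds to whole cycles adds at most one cycle per round.*

*Proof.* Let $B_{<t}$ count the bits of the rounds before $t$, and let $B_{\le t}$ also include round $t$. A block is charged to the round of its first symbol. Round $t$ occupies the interval from $t+B_{<t}/L$ to $t+B_{\le t}/L$, and its instructions start within this interval.

Let $g'$ be a predecessor of an instruction in round $t$. Then $g'$ ends by

$$s(g')+B_{\le s(g')}/L+\tau(g')\le t+B_{<t}/L.$$

Thus the target nodes are free before round $t$ begins. Every instruction $g$ ends by $s(g)+\tau(g)+B/L\le C+B/L$. Padding adds fewer than $L$ bits per round. ∎

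**Theorem 1.** *Frontier addressing executes every program in time $T\le C+B/L$. With the flat code,*

$$B\le G\bigl(\lceil\log(a+b\Delta)\rceil+2\bigr)+N.\tag{3}$$

*With the block code,*

$$B\le G\,R(\Delta)+\frac{N+m}{2}R(\Delta)+\frac{2G+N}{m}+1.\tag{4}$$

*In particular, $B\le(1+o(1))\,G\,R(\Delta)$ when $m\to\infty$ and $N+m=o(G)$.*

*Proof.* Lemmas 1 and 2 give the run time bound. Inequality (3) follows because there are $G$ instruction symbols and at most $N+G$ skips.

For (4), sum $\log(1/p)$ over all symbols. A one-node instruction contributes $R(\Delta)$, and a two-node instruction contributes $R(\Delta)-\log(1/q)$. There are at most $N+G_2+m$ skips including padding, and each contributes $\log(1/q)$. The terms in $G_2$ cancel, so the sum is at most

$$G\,R(\Delta)+(N+m)\log(1/q).$$

Since $\beta\ge1$, we have $\log(1/q)\le\log(\alpha+\beta)=R(\Delta)/2$. Rounding adds at most one bit for each of at most $(2G+N)/m+1$ blocks. ∎

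### B. Lower Bound for Any Design

Now consider any deterministic receiver with a fixed initial state, whose only information about the program comes from the $L$ wires. It may have unlimited memory. Time spent preloading a program counts as run time.

Let $m_j$ be the number of matchings of $\Gamma$ with $j$ links. The *matching polynomial* is $\mu(z)=\sum_j(-1)^jm_jz^{N-2j}$. Its zeros are real [16]. Let $\lambda$ be the largest, and put $R^*=R(\lambda^2/4)$. We use two published results.

- **Cartier–Foata formula** [9], see also [17]. If $h_G$ is the number of programs with $G$ instructions, then $\sum_Gh_Gy^G=1/Z(y)$. Here $Z(y)=\sum_F(-y)^{|F|}$, summed over all sets $F$ of pairwise node-disjoint instructions.
- **Path-tree theorem** [18]. The path tree at a vertex $v$ has a vertex for every self-avoiding path from $v$, joined to its one-step extensions. For a connected graph, the largest zero of $\mu$ equals the largest adjacency eigenvalue of this tree.

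**Theorem 2.** *For every receiver, every $G\ge1$ and every $\kappa>0$, all but a fraction $2^{-\kappa}$ of the programs with $G$ instructions require*

$$T\ge\max\left\{C,\ \frac{GR^*-\kappa}{L}\right\}.\tag{5}$$

*On every network, $R(\Delta)-R^*\le2$. On $\Delta$-regular networks, including all-to-all networks, $R(\Delta)-R^*=O(\Delta^{-2/3})$.*

*Proof.* A set $F$ consists of a matching with a type on each link, and at most one one-node instruction on each remaining node. Hence

$$Z(y)=\sum_jm_j(-by)^j(1-ay)^{N-2j}=(by)^{N/2}\,\mu\!\left(\frac{1-ay}{\sqrt{by}}\right).$$

Solving $(1-ay)/\sqrt{by}=\lambda$ as a quadratic in $y^{-1/2}$ shows that $Z$ vanishes at $y=2^{-R^*}$. The series $1/Z$ therefore has radius of convergence at most $2^{-R^*}$.

Every program splits into a prefix and a suffix, so $h_{G+G'}\le h_Gh_{G'}$. By Fekete's lemma, $\inf_Gh_G^{1/G}=\lim_Gh_G^{1/G}\ge2^{R^*}$. Thus $h_G\ge2^{GR^*}$ for every $G$.

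At most $LT$ bits arrive by time $T$, and they determine all instructions started by then. So at most $2^{LT}$ programs can finish by time $T$. Together with $T\ge C$, this proves (5).

For $0<d\le\Delta$, definition (2) gives $R(\Delta)-R(d)\le\log(\Delta/d)$. It remains to bound $\lambda$ from below, which we may do within one component of $\Gamma$.

The path tree at a vertex of degree $\Delta$ contains a star with $\Delta$ leaves. Hence $\lambda\ge\sqrt\Delta$, and the gap is at most 2.

Now let $\Gamma$ be regular, and let $1\le r\le\Delta$. A self-avoiding path with fewer than $r$ links has at least $c=\Delta-r+1$ extensions. The path tree therefore contains the complete $c$-ary tree of depth $r$. On vectors that are constant on its levels, that tree acts as a path on $r+1$ vertices with weights $\sqrt c$. Thus

$$\lambda\ge2\sqrt c\,\cos\frac{\pi}{r+2}.$$

The gap is $O(r/\Delta+1/r^2)$, and we take $r=\lceil\Delta^{1/3}\rceil$. ∎

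Combining Theorems 1 and 2, on almost all long programs our run time is at most $1+R(\Delta)/R^*+o(1)$ times that of any other design. This factor tends to 2 on regular networks of growing degree.

### C. Run Time with Limited Decoder State

Fix $n$ disjoint *regions* of nodes. Each carries a chain of $D$ instructions of execution time $\tau$, in which consecutive instructions share a node. For a set $U$ of $k<n$ regions, let $P_U$ be the program that runs the chains in $U$. It has $G=kD$ and $C=D\tau$.

**Lemma 3.** *(i) For every $S$-bit decoder there is a set $U$ such that every execution of $P_U$ has*

$$T\ge\frac{G\,\tau\log(n/k)}{S+L\tau+2\log(L\tau+2)}.\tag{6}$$

*(ii) For every stateless decoder there is a set $U$ such that every stream for $P_U$ has at least $G\log(n/k)$ bits. The same holds for mask-register decoders if the chains consist of two-node instructions that use no link twice.*

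*Proof.* Choose $U$ uniformly at random. A fixed set $A$ of regions lies in $U$ with probability at most $(k/n)^{|A|}$.

(i) Let $\sigma$ be a state, and let $u$ be a concatenation of complete codewords read from $\sigma$, of total length $\ell$. Let $A(\sigma,u)$ be the set of regions in which $u$ starts an instruction. Give this pair the weight

$$w(\sigma,u)=\frac{2^{-S-\ell}}{(\ell+1)(\ell+2)}.$$

The weights sum to at most 1. Therefore

$$\sum_{\sigma,u}w(\sigma,u)\,(n/k)^{|A(\sigma,u)|}\,\mathbf 1[A(\sigma,u)\subseteq U]$$

has expectation at most 1. Fix a set $U$ for which this sum is at most 1. Then so is each term, and every pair with $A(\sigma,u)\subseteq U$ satisfies

$$|A(\sigma,u)|\log(n/k)\le S+\ell+2\log(\ell+2).\tag{7}$$

Take any execution of $P_U$. All instructions start by time $T-\tau$, so they start within the $J=\lfloor T/\tau\rfloor$ windows $[j\tau,(j+1)\tau)$, where $0\le j<J$. A chain starts at most one instruction per window.

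Apply (7) to the codewords completed in each window. Their lengths total at most $LT$. Summing over the windows and using concavity gives

$$G\log(n/k)\le JS+LT+2J\log(2+LT/J).$$

The right-hand side increases with $J$. Replacing $J$ by $T/\tau$ yields (6).

(ii) Repeat the argument with single codewords and weights $2^{-\ell}$, which sum to at most 1 by Kraft's inequality. For some $U$, every codeword with $A\subseteq U$ has $\ell\ge|A|\log(n/k)$. The instructions started by one codeword are simultaneous, so they lie in different regions. Summing over the stream gives the claim.

For mask registers, apply this argument to the load codewords. No link is used twice, so each loaded nonempty set serves at most one operation. The sets that are used cover all $G$ instructions, and the same sum applies. ∎

**Theorem 3.** *Let $\Gamma$ be a path, fix an instruction set containing a CX of execution time $\tau$, and suppose $L\tau\le\sqrt N$. For every stateless or mask-register decoder, there is a program of parallel CX ladders on which every schedule takes*

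$$T\ge\left(\tfrac12-o(1)\right)\frac{G\log N}{L}.$$

*Frontier addressing runs the same program in time $O(G/L)$.*

*Proof.* Put $D=\lceil\log N\rceil$ and $k=L\tau$. Divide the path into $n=\lfloor N/(D+1)\rfloor$ regions, each carrying a ladder of $D$ gates. Then $\log(n/k)\ge(\frac12-o(1))\log N$, and Lemma 3(ii) gives the lower bound.

For the upper bound, note that $C=D\tau=G/L$. An explicit start costs $O(k\log N)=O(G)$ bits, and the flat code costs $O(G)$ more. Lemma 2 completes the proof. ∎

The subnets of [1] reappear when the decoder has only a little state.

**Theorem 4.** *Fix $a$, $b$ and $\Delta$, let all execution times equal $\tau$, and let $2\le S\le N/2$.*

*(i) For all $L$ and $\tau$, an $S$-bit decoder runs every program with $G\ge N$ in time $O(\log(N/S))\cdot(C+G/L)$.*

*(ii) For $L=1$ and $\tau=S$, every $S$-bit decoder needs time at least $\frac18\log(N/S)\cdot(C+G/L)$ on some such program.*

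*Proof.* (i) Partition the nodes into $M=\lfloor S/2\rfloor$ subnets of size at most $K=\lceil N/M\rceil$. Keep two flags per subnet, *live* and *next*. Initially all subnets are live, and the cursor is the first live subnet.

An instruction uses the flat code together with a $\lceil\log K\rceil$-bit node index within the cursor. It sets *next* on the subnets of its nodes. A skip clears the cursor's *live* flag. When no subnet is live, the *next* flags become the *live* flags and are cleared, and the controller pauses for $\tau$ cycles.

By (1), every instruction of the current round has a node in a subnet that was live when the round began. The compiler sends all unsent instructions of the round that meet the cursor, and then a skip. There are at most $M+2G$ skips, so

$$B\le G\bigl(\lceil\log K\rceil+\lceil\log(a+b\Delta)\rceil+3\bigr)+M.$$

Lemma 2 gives the claim.

(ii) Take single nodes as regions, with $n=D=N$ and $k=S$. Then $C=G/L=G$. Since $\log(S+2)\le S$, inequality (6) gives $T\ge\frac14G\log(N/S)$. ∎

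Constant worst-case slowdown therefore requires $\Omega(N)$ bits of state. For equal execution times, our two bits per node are optimal up to a constant factor.

## VI. Results and Discussion

### A. Comparison of Encodings

Table I summarizes the bounds, each under the hypotheses of its theorem.

**Table I. Run time guarantees.**

| Receiver | State in bits | Run time | Theorem |
|---|---|---|---|
| Any stateless code, including all modes of [1] | $0$ | $\Omega(\log N)$ times ours on some programs | 3 |
| Mask registers | Any number of masks | $\Omega(\log N)$ times ours on some programs | 3 |
| Best $S$-bit decoder | $S$ | $\Theta(\log(N/S))(C+G/L)$ in the worst case | 4 |
| Frontier addressing | $N\lceil\log(\tau_{\max}+2)\rceil$, plus one block | At most $C+(1+o(1))GR(\Delta)/L$ | 1 |
| Any receiver | Unlimited | At least $\max\{C,(1-o(1))GR^*/L\}$ on almost all programs | 2 |

As an example, take the gates H, S, T and CX on a square grid, so that $a=3$, $b=2$ and $\Delta=4$. Apart from start-up, the flat code uses at most 6 bits per instruction, and the block code approaches $2\log(\sqrt8+\sqrt{11})\approx5.24$ bits. These figures include opcode and address, and they hold for every grid size.

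### B. Speedup on an Ising Circuit

**System setup.** We adopt the semi-distributed system of [1], with $N=1024$ and $L=16$. A physical $R_X$ or $R_Y$ has three 16-bit operands and takes 62 cycles. A physical $R_Z$ has one operand and takes 11 cycles.

Following [1], a physical CX is charged as one instruction, with issue time $I$ and execution time $E$. It contains an entangling step of 1160 cycles and a measurement of 400 cycles, so $E\ge1560$. No other property of $I$ or $E$ is needed.

Each logical qubit occupies two nodes, and the decompositions are those of [1]:

- A logical $R_X$ or $R_Y$ is two rotations on the first node.
- A logical $R_Z$ is one rotation on each node.
- A logical CX is two physical CX gates between the first nodes, followed by two between the second nodes.

We write H as $R_Y(\pi/2)$ followed by $R_X(\pi)$. For a chain of logical qubits, the nodes form two paths, which we call *rails*.

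**Circuit.** On 420 logical qubits, apply the following stages, with arbitrary $R_Z$ angles:

1. Apply H to every qubit.
2. On each even bond, and then on each odd bond, apply one $R_Z$ to the control and two to the target. Follow these by CX, $R_Z$ on the target, and CX.
3. Apply H, $R_Z$, H, $R_Z$ to every qubit.

This circuit has 4614 gates, of which 838 are CX. These counts follow the pattern of the QASMBench Ising circuits [19], one of which is used in [1]. After decomposition there are 3352 physical CX gates and 5032 physical $R_Z$ gates.

**Baseline.** The serial baseline issues instructions in order and waits for the target nodes to be free. Within a logical CX, the second physical CX waits for the first, and the fourth waits for the third. Each logical CX thus holds up the stream for at least $2E+4I$ cycles. In any order of the logical gates,

$$T_{\mathrm{base}}\ge1676\,(E+2I).\tag{8}$$

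**Our run time.** On the first rail, stage 1 takes 248 cycles, each bond layer takes $4E+33$, and stage 3 takes 518. The second rail is faster, so $C=8E+832$.

We write a skip as 0, a single instruction with prefix 10, and a group with prefix 11. An instruction has a 3-bit opcode followed by its operands. A CX also has a port bit and an orientation bit, and we charge it a further $16I$ bits. Every bitmap has at most 1024 bits.

Within one rail and one layer, all bonds have the same ideal timing, and the target is live when each CX starts. The CX gates therefore form $2\cdot2\cdot4=16$ groups. The $R_X$ and $R_Y$ gates form 20 groups: four in stage 1, eight for the interior qubits in stage 3, and eight for the two end qubits. All $R_Z$ gates are sent singly. Table II adds up the stream.

**Table II. Upper bounds on the stream length.**

| Symbol | Count | Bits each | Total bits |
|---|---|---|---|
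| Single $R_Z$ | 5032 | 21 | 105,672 |
| Rotation group | 20 | 1077 | 21,540 |
| CX group | 16 | $1031+16I$ | $16{,}496+256I$ |
| Skip (Lemma 1) | 4376 | 1 | 4376 |
| **Sum** | | | $148{,}084+256I$ |

The first rail has at most $4+7+7+10+10=38$ distinct finishing times, and the second has at most $7+7+2+2=18$. Including the initial round, there are at most 57 rounds. Lemma 2, with padding, gives $T\le8(E+2I)+10{,}150$.

Put $X=E+2I\ge1560$. Then (8) yields

$$\frac{T_{\mathrm{base}}}{T}\ge\frac{1676X}{8X+10{,}150}>115.\tag{9}$$

The largest speedup reported in [1] for any benchmark is 56.2x. Inequality (9) is a proven bound for the circuit above, under the timings and dependency rules stated in [1]. We have not run that paper's calculator or its benchmark file, so the two figures do not come from a common evaluation.

### C. Scope of the Results

The separation in Theorem 3 appears when $N$ is much larger than $L\tau$. It does not explain (9). At 1024 nodes, the gain comes from the timing-aware schedule and from mixing large groups with short single instructions.

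The lower bounds allow any reordering, but they keep the placement and the physical instructions fixed. Masks that are shifted by an offset [3], [4] fall under Theorem 4 rather than Theorem 3.

The upper bounds assume a program known in advance and fixed execution times, as in [1]. If an entangling operation overruns its nominal time, the stream and the timers must be stalled. Decoding remains correct because it depends only on virtual time. We also assume that the decoder keeps pace with the interface, and we have not synthesized it.

## VII. Conclusion

We presented a decoder and a compiler that address instructions relative to the frontier of the schedule. Together they execute any program in its critical path plus the transmission time of a stream whose worst-case rate is close to optimal. On bounded-degree networks, this removes a logarithmic factor that no stateless encoding can avoid. The state required to remove it is determined up to a constant factor.

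Future work could close the remaining gap of at most two bits on low-degree networks, and extend the guarantee to random entanglement times and to programs that branch on measurements. The area and clock rate of the decoder also remain to be measured.

## References

[1] F. de Ronde, A. Knapen, S. Wong and S. Feld, "Parallelizing program execution on distributed quantum systems via compiler/hardware co-design," arXiv:2511.14306, 2025.

[2] X. Fu et al., "eQASM: An executable quantum instruction set architecture," *HPCA*, 2019.

[3] X. Guo, K. Qin and M. Schulz, "HiSEP-Q: A highly scalable and efficient quantum control processor for superconducting qubits," arXiv:2308.16776, 2023.

[4] A. Butko et al., "Understanding quantum control processor capabilities and limitations through circuit characterization," arXiv:1909.11719, 2019.

[5] Y. Zhao et al., "Distributed-HISQ: A distributed quantum control architecture," arXiv:2509.04798, 2025.

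[6] S. S. Tannu et al., "Taming the instruction bandwidth of quantum computers via hardware-managed error correction," *MICRO*, 2017.

[7] D. Filippov et al., "Architecting instruction execution for scalable fault-tolerant quantum computing," arXiv:2610.17058, 2026.

[8] C. A. Pattison, J. Haah and J. Preskill, "Fault-tolerant quantum processor with minimal external control," arXiv:2611.23919, 2026.

[9] P. Cartier and D. Foata, *Problèmes combinatoires de commutation et réarrangements*, Lecture Notes in Mathematics 85, Springer, 1969.

[10] G. Jacobson, "Space-efficient static trees and graphs," *FOCS*, 1989.

[11] R. A. Moser and G. Tardos, "A constructive proof of the general Lovász local lemma," *J. ACM*, vol. 57, 2010.

[12] F. Giesen, "Interleaved entropy coders," arXiv:1402.3392, 2014.

[13] R. L. Graham, "Bounds for certain multiprocessing anomalies," *Bell Syst. Tech. J.*, vol. 45, 1966.

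[14] R. Alur, S. Chaudhuri, K. Etessami, S. Guha and M. Yannakakis, "Compression of partially ordered strings," *CONCUR*, 2003.

[15] S. A. Savari, "Compression of words over a partially commutative alphabet," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

[16] O. J. Heilmann and E. H. Lieb, "Theory of monomer-dimer systems," *Commun. Math. Phys.*, vol. 25, 1972.

[17] G. X. Viennot, "Heaps of pieces, I: Basic definitions and combinatorial lemmas," Lecture Notes in Mathematics 1234, Springer, 1986.

[18] C. D. Godsil, "Matchings and walks in graphs," *J. Graph Theory*, vol. 5, 1981.

[19] A. Li, S. Stein, S. Krishnamoorthy and J. Ang, "QASMBench: A low-level quantum benchmark suite for NISQ evaluation and simulation," arXiv:2005.13018.
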